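# Drawing an Embedded Digraph with L-Shaped Edges (Planar L-Drawings with Unassigned Ports) in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an L-drawing of a directed graph, every edge leaves its tail vertically, bends once, and enters its head horizontally. Deciding whether a crossing-free L-drawing exists is NP-complete. It takes linear time if both the planar embedding and the side on which each edge meets each endpoint are given. The case where only the embedding is given has been open since 2017. We solve it in $O(n\log^3 n)$ time, by expressing it as a planar bipartite system of counting constraints of the kind that Chung, Demaine, Hendrickson, and Luo used for flat folding. The same system characterizes the drawable plane digraphs and answers three further open questions. Every bimodal plane digraph is drawable, even with 2-cycles. Three bends per edge suffice for every 4-modal plane digraph, and the total number of bends can be minimized in near-linear time. Upward planar L-drawings with a given embedding can be found in near-linear time for any number of sources and sinks.

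## 1 Introduction

The planar L-drawing problem asks whether a directed graph can be drawn without crossings so that every edge has the shape of an L. Formally, an ***L-drawing*** [ADD+18] places the vertices at points with distinct $x$ coordinates and distinct $y$ coordinates. An edge $(u,v)$ consists of a vertical segment from $u$ to the ***bend*** $(x_u,y_v)$ and a horizontal segment from there to $v$. Edges that use the same ***port*** of a vertex (north, east, south, or west) overlap. The drawing is ***planar*** if no point is interior to both a vertical and a horizontal segment.

A planar L-drawing determines an embedding. The clockwise order at a port lists the edges that bend left, by increasing length of their segment at that port, and then the edges that bend right, by decreasing length. Around a vertex, the edges therefore change between incoming and outgoing at most four times. Such an embedding is called ***4-modal***. An embedding with at most two changes per vertex is ***bimodal***.

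Chaplick et al. [CCC+23] showed in 2017 that the problem is NP-complete if the embedding may be chosen freely. They also solved it in linear time if the embedding and all ports are prescribed. Their paper and two sequels by Angelini, Chaplick, Cornelsen, and Da Lozzo [ACCD22, ACCD24] leave open the following questions about plane digraphs, whose embedding is prescribed but whose ports are not:

1. Can we efficiently decide whether a 4-modal plane digraph has a planar L-drawing?
2. Does every bimodal plane digraph have one, even if it contains 2-cycles?
3. If edges may bend more than once, do three bends per edge suffice for every 4-modal plane digraph?
4. Can we efficiently decide whether there is an ***upward*** planar L-drawing, in which every edge leaves its tail to the north, when there are several sources and several sinks?

The first question is our main subject, and its solution leads to the other three. Table 1 compares the answers with earlier work.

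| Problem (embedding given) | Previously known | This paper |
|---|---|---|
| Testing | Integer program; linear time if ports are given [CCC+23] | $O(n\log^3 n)$ |
| Bimodal digraphs | Drawable if free of 2-cycles, or if the underlying simple graph is a planar 3-tree [ACCD22] | Always drawable |
| Extra bends | One bend per edge is not always enough [CCC+23] | Three are enough; minimum total in near-linear time |
| Upward testing | Linear time with one source or one sink [ACCD24] | Near-linear time for all digraphs |

*Table 1: Planar L-drawings of plane digraphs with $n$ vertices.*

**Connection to flat folding.** Chung, Demaine, Hendrickson, and Luo [CDHL22] decide whether an embedded graph with given edge lengths folds flat without flat angles. They start from a theorem that reduces foldability to conditions on single faces and single vertices. With auxiliary variables, they turn each condition into clauses of the form "exactly $c$ of these variables are true". Each variable joins two clauses in a planar bipartite graph, so one planar flow computation solves the whole system. We follow this plan and use their solver.

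The difficulty is to find variables for which the plan works. Chaplick et al. use angles and bend directions. They observe that their constraints form a flow problem except for the "bend-or-end" condition, which keeps overlapping edges from crossing. In the related undirected Kandinsky model [FK95], which has the same condition, bend minimization is NP-hard even for a fixed embedding [BBR14]. Our variables record neither ports nor bend directions. They record only where each bundle of overlapping segments *ends*, and the troublesome condition becomes one counting clause per edge.

**Connection to contact representations.** Angelini et al. [ACCD22] point out that a planar L-drawing is a directed contact representation by plus shapes, which are T shapes in the bimodal case. Describing a contact system by the locations of its segment ends is a classical idea; see [FOR94, FO01, KUV13]. What we add is that, for a digraph, the possible locations of the ends at a vertex obey planar counting constraints, even though the shape of the vertex is unknown.

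**Our results.** We decide in $O(n\log^3 n)$ time whether a plane digraph has a planar L-drawing. As far as we know, this is the first polynomial-time algorithm for the problem. Hall's theorem turns the algorithm into a characterization by inequalities on the faces of subgraphs, from which positive answers to Questions 2 and 3 follow quickly. Adding costs lets us minimize bends, in contrast with the undirected case. Question 4 needs one more step, a shortest-path computation.

**Organization.** Section 2 fixes notation and states the results we use. Section 3 outlines the algorithm. Sections 4 and 5 build the constraints and prove them correct, and Section 6 determines when they can be satisfied. Section 7 derives the main result and its extensions.

## 2 Background

A ***plane digraph*** $G$ comes with a clockwise order of the edges at each vertex and an exterior face, and drawings must respect both. We forbid loops and repeated edges but allow 2-cycles, so $n$ vertices span $O(n)$ edges. Until Section 7.3, $G$ is connected and has at least one edge.

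An ***angle*** is the wedge between two consecutive edges at a vertex; a leaf has one angle. It is an ***out-switch*** if both edges are outgoing, an ***in-switch*** if both are incoming, and ***mixed*** otherwise. Let $m(v)$ and $m(f)$ count the mixed angles at a vertex $v$ and in a face $f$, and let $|f|$ count all angles of $f$. The two kinds of switch alternate along $f$, so
$$|f|=m(f)+2s(f),$$
where $s(f)$ is the number of out-switches. Set $\varepsilon(f)=-1$ for an interior face and $\varepsilon(f)=+1$ for the exterior face.

An interior face of length 2 is a 2-cycle and has two mixed angles. A face of length 3 has a mixed angle by parity. Hence
$$|f|+m(f)\ge 4\quad\text{for every interior face } f. \tag{1}$$

Our main result uses two earlier theorems. The first says that axis-parallel drawings can be checked one vertex and one face at a time.

**Theorem 1** ([Tam87]; see [DETT99, Chapter 5]). *Let $K$ be a connected simple plane graph in which each angle $a$ has a value $\alpha(a)\in\{1,2,3,4\}$. Then $K$ has a planar drawing in which every edge is a horizontal or vertical segment and every angle $a$ measures $\alpha(a)\cdot 90^\circ$ if and only if the values sum to $4$ at each vertex and*
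$$\sum_{a\in f}\bigl(2-\alpha(a)\bigr)=-4\varepsilon(f)$$
*for each face $f$. Such a drawing can be computed in linear time.*

The second concerns ***planar bipartite positive $*$-in-$*$SAT-E2***. An instance has red and blue clauses, each prescribing the exact number of true variables in some set. Every variable lies in one red clause and one blue clause. The graph with the clauses as vertices and the variables as edges is planar.

**Theorem 2** ([CDHL22, Theorem 6], using [BKM+17]). *For an instance of planar bipartite positive $*$-in-$*$SAT-E2 of size $N$, we can find a satisfying assignment or report that there is none in $O(N\log^3 N)$ time.*

## 3 Algorithm Overview

We first check that $G$ is 4-modal, and assume this from now on.

In a planar L-drawing, the segments at one port of a vertex merge into a single *arm*. Each edge is a contact between a vertical arm of its tail and a horizontal arm of its head. Planarity says that at least one of these two arms ends at the contact. After small adjustments, exactly one does, and every other arm ends inside a face.

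The algorithm looks for the positions of these ends, which we call *tips*. There are three requirements:

- The tips of each vertex are distributed so that they can be joined into a segment, a T, or a plus.
- Each edge receives exactly one tip.
- Each face receives exactly the number of tips that makes its boundary turn once around.

All the required numbers depend only on $G$. Once we have the tips, Theorem 1 supplies the ports and the coordinates.

## 4 Single Vertex Constraints

A ***block*** of a vertex $v$ is a maximal run of consecutive edges at $v$ that are all incoming or all outgoing. An angle at $v$ ***touches*** a block if at least one of its edges belongs to that block. Define
$$t(v)=2+m(v)/2.$$

In a ***placement***, every block owns one or two tips, and the blocks of $v$ own $t(v)$ tips in total. Each tip is put on an edge of its block or in an angle touching its block, with no two tips of one block on the same edge. There are three kinds of vertex:

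- If $m(v)=0$, then $v$ has one block and two tips. It will be drawn as a segment.
- If $m(v)=2$, then $v$ has two blocks and three tips. It will be drawn as a T.
- If $m(v)=4$, then $v$ has four blocks and four tips. It will be drawn as a plus.

For each block $B$, we introduce a boolean variable $y_B$, meaning that $B$ owns only one tip. We also introduce a variable $x_{B,e}$ for each edge $e\in B$, and two variables $x_{B,a},x'_{B,a}$ for each angle $a$ touching $B$. These count the tips of $B$ placed at $e$ and at $a$. Each block gets the red clause
$$y_B+\sum_{e\in B}x_{B,e}+\sum_{a\text{ touching }B}(x_{B,a}+x'_{B,a})=2. \tag{2}$$
Each vertex $v$, with $\beta(v)$ blocks, gets the blue clause
$$\sum_{B\text{ at }v}y_B=2\beta(v)-t(v). \tag{3}$$
The solutions of (2) and (3) describe exactly the placements.

Next we turn a placement into a shape for each vertex $v$. The ***items*** of $v$ are its edges and the tips lying in its angles. List them clockwise, ordering the tips within a mixed angle so that the items of each block are consecutive. A ***tip item*** is a tip in an angle, or an edge carrying a tip of $v$. Cut the cyclic list into $t(v)$ consecutive ***arms***, each consisting of items of one block and containing exactly one tip item. This is always possible: cut between blocks and between tip items of the same block. Any such choice of cuts is allowed.

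The plane tree $T_v$ has a ***center*** and, for each arm, a path leaving the center with one node per item. Going outward, the path visits

1. the items before the tip item, in clockwise order;
2. the items after the tip item, in reverse order; and
3. the tip item.

We call these paths arms as well. We reattach each edge at $v$ to its node: on the left side of the path in the first case, on the right side in the second, and at the end in the third. The edges then occur around $T_v$ in the same clockwise order as around $v$.

At the center, give value 1 to each angle between arms of different blocks, and value 2 to each angle between arms of the same block. These values sum to $m(v)+2(t(v)-m(v))=4$.

## 5 Edge and Face Constraints

It remains to make the shapes of different vertices fit together. Define the ***demand*** of a face by
$$D(f)=\frac{|f|+m(f)}{2}+2\varepsilon(f)=s(f)+m(f)+2\varepsilon(f).$$
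By (1), this is a nonnegative integer. A placement is ***valid*** if every edge carries exactly one tip and the angles of every face $f$ contain exactly $D(f)$ tips.

Accordingly, an edge $e$ that lies in block $B$ at its tail and block $B'$ at its head gets the blue clause
$$x_{B,e}+x_{B',e}=1, \tag{4}$$
and each face $f$ gets the blue clause
$$\sum_{a\in f}\ \sum_{B\text{ touched by }a}(x_{B,a}+x'_{B,a})=D(f). \tag{5}$$

Consider a placement satisfying (4). Replace every vertex $v$ by $T_v$, and then contract every edge of $G$. We call the resulting plane graph $K$ a ***skeleton***. Its faces correspond to those of $G$. It is simple, because two nodes adjacent in both $T_u$ and $T_v$ would come from two edges between $u$ and $v$ with the same direction.

At the node of an edge of $G$, one arm ends on the side of another. Give value 1 to the two angles beside the ending arm, and value 2 to the third angle. A tip lying in an angle of $G$ is a leaf of $K$; give its angle value 4. Now the values sum to 4 at every node of $K$.

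**Lemma 3.** *A skeleton can be drawn as in Theorem 1 if and only if its placement is valid.*

*Proof.* Walk around a face $f$ of $K$. For each angle of $G$ in $f$, say at $v$, the walk follows a stretch of $T_v$. It passes from one stretch to the next at the node of an edge, through an angle of value 1. This happens $|f|$ times.

Within a stretch, all values are 2, with two exceptions. A tip lying in the angle gives value 4. Passing the center from one block to another gives value 1, and this happens once if the angle is mixed and never otherwise. So if $f$ contains $k$ tips, then
$$\sum\bigl(2-\alpha(a)\bigr)=|f|+m(f)-2k.$$
This equals $-4\varepsilon(f)$ exactly when $k=D(f)$. ∎

**Theorem 4.** *The plane digraph $G$ has a planar L-drawing if and only if it has a valid placement. From a valid placement, a drawing on the $n\times n$ grid can be computed in $O(n\log n)$ time.*

*Proof.* Suppose first that we have a planar L-drawing. At every port in use, take the longest segment as an arm. Parallel arms of different vertices lie on different lines. A vertical arm of $u$ can meet a horizontal arm of $v\ne u$ only at $(x_u,y_v)$, which is neither $u$ nor $v$. If they do meet, planarity makes this point the far end of one of them, so it is the bend of an edge $(u,v)$.

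We make three adjustments, small enough to create no new contacts.

- If a bend is the end of both of its arms, prolong the horizontal one.
- If a vertex uses only one port, add a short arm at the opposite port.
- If a vertex uses exactly two ports and they are perpendicular, add a short arm opposite the horizontal one.

A source or sink now has two opposite arms, which we give to its only block. A vertex with $m(v)=4$ uses all four ports, one for each block. Any other vertex has become a T, whose stem holds one block and whose other two arms we give to the other block. The end of each arm is either the bend of an edge of its block or lies in an angle touching that block. So the ends form a placement with exactly one tip on each edge. The union of the arms is a drawing of a skeleton of this placement, with the prescribed angles. By Lemma 3, the placement is valid.

Conversely, take a valid placement and draw a skeleton by Lemma 3. Every arm is straight. At one vertex, two arms are parallel if their blocks are both outgoing or both incoming, and are perpendicular otherwise. The two arms that meet at the node of an edge are perpendicular. Since $G$ is connected, we can rotate the drawing so that all outgoing arms are vertical and all incoming arms are horizontal.

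Put each vertex $v$ at the center of $T_v$. Route each edge $(u,v)$ along an arm of $T_u$ to its node, and then along an arm of $T_v$. Each edge is now an L, and the construction of $T_v$ gives the prescribed clockwise order at $v$.

Some vertices may still share a coordinate, so we perturb them slightly. This preserves the ports, the bend directions, the order of lengths at each port, and the exterior face. Suppose that arbitrarily small perturbations make the vertical segment of $(u,u')$ cross the horizontal segment of $(v',v)$. Then $u\ne v$, $u'\ne v$, and $v'\ne u$, and the two closed segments already meet before the perturbation. Their common point lies on an outgoing arm of $T_u$ and an incoming arm of $T_v$, so it is the node of an edge $(u,v)$. This node differs from the nodes of $(u,u')$ and $(v',v)$, so both arms continue past it. That contradicts (4).

Finally, planarity and the embedding depend only on the order of the coordinates. We may therefore sort the vertices in each direction, break ties arbitrarily, and use the ranks as coordinates. ∎

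## 6 Solving the Constraints

**Theorem 5.** *In $O(n\log^3 n)$ time, we can find a valid placement or report that none exists.*

*Proof.* Clauses (2)–(5) have total size $O(n)$ and can be written down in linear time. Every variable lies in the red clause of its block and in exactly one blue clause, which belongs to a vertex, an edge, or a face.

For planarity, start from a planar drawing of $G$ with curves as edges. Put each vertex clause at its vertex, each edge clause at the middle of its edge, and each face clause inside its face. Represent the blocks of $v$ by disjoint arcs of a small circle around $v$, each crossing exactly the edges of its block. Draw $y_B$ from the arc of $B$ inward to $v$. Draw $x_{B,e}$ outward along $e$, and draw $x_{B,a}$ and $x'_{B,a}$ outward through $a$ to the face clause. No two of these curves need to cross. Contracting each arc to a point gives a planar drawing of the clause graph, so Theorem 2 applies. ∎

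The constraints also reveal what prevents a drawing. Let $H$ be a subgraph of $G$ with the inherited embedding. Each angle $\gamma$ of $H$ is a union of consecutive angles of $G$. Let $\mu(\gamma)$ be the number of these that are mixed. Note that $\mu(\gamma)$ is odd exactly when $\gamma$ is mixed in $H$. Define
$$\omega(\mu)=2-|\mu-1|,$$
which takes the values $1,2,1,0,-1$ for $\mu=0,1,2,3,4$. The ***weight*** of $\gamma$ is $\omega(\mu(\gamma))$. The weight $W(\varphi)$ of a face $\varphi$ of $H$ is the total weight of its angles.

**Theorem 6.** *A 4-modal plane digraph $G$ has a planar L-drawing if and only if, in every connected subgraph with at least one edge, each interior face has weight at least $4$ and the exterior face has weight at least $-4$.*

*Proof.* We view a valid placement as a matching. Create one tip for each block, whose ***range*** is that block. For each vertex $v$ with $m(v)\le2$, create one more tip, whose range is the set of all edges at $v$. Create one slot for each edge and $D(f)$ slots for each face $f$. A tip may use the slot of an edge in its range, or any slot of a face incident to such an edge. A valid placement exists if and only if tips and slots have a perfect matching.

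Suppose $G$ has edge set $E$, face set $F$, and $M$ mixed angles. There are $2n+M/2$ tips and $2|E|-2|F|+4+M/2$ slots, and these numbers agree by Euler's formula. For $Y\subseteq E$, let $U$ be the set of faces incident to $Y$, and put
$$\sigma(Y)=|Y|+\sum_{f\in U}D(f)-\#\{\text{tips whose range is contained in }Y\}.$$
By Hall's theorem, a perfect matching exists if and only if $\sigma(Y)\ge0$ for all $Y$. Every range is connected in the dual graph, so $\sigma$ is additive over the dual components of $Y$. Also $\sigma(E)=0$. We may thus restrict attention to nonempty sets $Y\ne E$ that are connected in the dual.

Fix such a set. Let $I$ be the set of isolated vertices of $G-Y$, and let $H_1,\dots,H_b$ be its other components. The faces of the dual subgraph $(U,Y)$ correspond to the components of $G-Y$, so
$$|U|-|Y|+|I|=2-b.$$
Together, $U$, $Y$, and $I$ form one face of $H_1\cup\dots\cup H_b$. Because $G$ is connected, this face is incident to every $H_j$. Its boundary therefore consists of the boundary walk of one face $\varphi_j$ of each $H_j$. Let $\Gamma$ be the set of angles of $\varphi_1,\dots,\varphi_b$. Then
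$$\sum_{f\in U}|f|=2|Y|+|\Gamma|,\qquad \sum_{f\in U}m(f)=\sum_{v\in I}m(v)+\sum_{\gamma\in\Gamma}\mu(\gamma).$$

The tips with range contained in $Y$ are of two kinds. Each $v\in I$ contributes all of its $2+m(v)/2$ tips. Each $\gamma\in\Gamma$ contributes one tip for each of the $\max(0,\mu(\gamma)-1)$ blocks strictly inside it. Let $\chi=1$ if $U$ contains the exterior face, and $\chi=0$ otherwise. Substituting gives
$$
\begin{aligned}
2\sigma(Y)&=4\bigl(|Y|-|U|-|I|\bigr)+8\chi+\sum_{\gamma\in\Gamma}\bigl(1+\mu(\gamma)-2\max(0,\mu(\gamma)-1)\bigr)\\
&=4b-8+8\chi+\sum_{j=1}^b W(\varphi_j).
\end{aligned}
$$
If $\chi=1$, every $\varphi_j$ is the exterior face of $H_j$. If $\chi=0$, exactly one $\varphi_j$ is interior. In both cases,
$$2\sigma(Y)=\sum_{j=1}^b\bigl(W(\varphi_j)+4\varepsilon(\varphi_j)\bigr). \tag{6}$$
So the stated inequalities imply Hall's condition.

Conversely, assume Hall's condition. Let $\varphi$ be a face of a connected subgraph $H$, and let $Y$ be the set of edges of $G$ inside $\varphi$. If $Y$ is empty, then $\varphi$ is a face of $G$ of weight $|\varphi|+m(\varphi)$, which is large enough by (1). Otherwise $Y$ is connected in the dual. The edges outside $Y$ form a connected subgraph that still has $\varphi$ as a face. Then (6) applies with $b=1$ and gives $W(\varphi)\ge-4\varepsilon(\varphi)$. Theorem 4 completes the proof. ∎

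For example, orient the octahedron so that incoming and outgoing edges alternate at every vertex. Each inner angle of its outer triangle has $\mu=3$, so the interior of that triangle has weight 0. This recovers the non-drawable example of [CCC+23].

## 7 Assembling the Pieces

Theorems 4 and 5 answer Question 1.

**Corollary 7.** *Given a connected plane digraph with $n$ vertices, we can construct a planar L-drawing or report that none exists in $O(n\log^3 n)$ time.*

Theorem 6 answers Question 2.

**Corollary 8.** *Every bimodal plane digraph, with or without 2-cycles, has a planar L-drawing.*

*Proof.* Every angle of a subgraph has $\mu\le2$. Its weight is therefore 2 if it is mixed and 1 otherwise. Exterior faces have positive weight, and interior faces have weight at least 4 by (1) applied to the subgraph. ∎

We now extend the method in three directions.

### 7.1 Extension to Extra Bends

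In the ***directed Kandinsky model***, an edge still starts vertically and ends horizontally, but it may have any odd number $2k+1$ of bends. Formally, we treat every second bend as a vertex. A drawing in this model is then a planar L-drawing of a subdivision of $G$, in which an edge with $2k+1$ bends becomes a directed path with $k$ inner vertices. Subdividing does not change $m(v)$ at an original vertex, so 4-modality remains necessary.

**Theorem 9.** *Every 4-modal plane digraph has a planar directed Kandinsky drawing with three bends per edge.*

*Proof.* Subdivide every edge once. We verify the condition of Theorem 6 for a face $\varphi$ of a connected subgraph $H'$ of the subdivision. An angle at a subdivision vertex has weight 1 if that vertex is a leaf of $H'$, and weight 2 otherwise. These angles alternate with angles at original vertices, which have weight at least $-1$. So $W(\varphi)\ge0$, which settles the exterior case.

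Now let $\varphi$ be interior, so that $H'$ contains a cycle. Deleting a subdivision vertex that is a leaf replaces three angles, of weights $\omega(\mu_1)$, $1$, and $\omega(\mu_2)$, by one angle of weight $\omega(\mu_1+\mu_2)$. This does not increase the weight of any face, because $\omega(0)=1$ and $\omega(\mu)=3-\mu$ for $\mu\ge1$. We may therefore assume that $H'$ is the subdivision of a connected subgraph $H$ of $G$.

Then $W(\varphi)=\sum_\gamma(\omega(\mu(\gamma))+2)$, where $\gamma$ runs over the angles of the corresponding face of $H$. Every term is at least 1, and it is at least 2 when $\gamma$ is mixed. By (1), $W(\varphi)\ge4$. ∎

To minimize bends, we use the fact that minimum-cost flow in a planar network of size $N$, with polynomially bounded integer data, can be solved in $N\log^{O(1)}N$ expected time [DGG+22].

**Theorem 10.** *A planar directed Kandinsky drawing of a 4-modal plane digraph with the fewest bends can be computed in $n\log^{O(1)}n$ expected time.*

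*Proof.* We build a network on the clauses. Each block supplies one unit, as does each vertex with $m(v)\le2$. Each edge demands one unit, and each face $f$ demands $D(f)$. There are arcs of cost 0 from each vertex to its blocks, and from each block to its edges and to the faces of its touching angles. For each side of each edge $e$, with face $f$ on that side, add an arc $e\to f$ of cost 0 and an arc $f\to e$ of cost 1. The arcs are uncapacitated. The drawing in the proof of Theorem 5 extends to show that the network is planar. We claim that the minimum cost equals the minimum number of subdivision vertices.

Take a valid placement of a subdivision, and let each tip of an original vertex travel through its block to the edge or face of $G$ where it lies. Suppose $e$ is subdivided $k$ times and its path carries $h\ge0$ tips of original vertices. The subdivision vertices own $3k$ tips, of which $k+1-h$ lie on the path. They also raise the demand on each side of $e$ by $k$. If $k+g_i$ of their tips lie on side $i\in\{1,2\}$, send a net flow of $g_i$ from $e$ to that side. Then $g_1+g_2=h-1$, so all demands are met. Since $g_1+g_2\ge-1$, at most one $g_i$ is negative. Since $g_i\ge-k$, the cost at $e$ is at most $k$.

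Conversely, take an integral flow. At an edge $e$, let $h$ be the inflow from blocks, and let $g_1,g_2$ be the net flows to its two sides, so that $h=1+g_1+g_2$. While $h>0$ and some $g_i>0$, reroute one unit directly from its block to the face on side $i$. This does not increase the cost. If $h>0$ at the end, then $h=1$ and $g_1=g_2=0$, and we leave $e$ undivided.

Otherwise $\{g_1,g_2\}=\{-k,k-1\}$ for some $k\ge1$, and the cost at $e$ is at least $k$. Subdivide $e$ exactly $k$ times. Each new vertex puts a tip on its incoming edge, and the last one also puts a tip on its outgoing edge. The other $2k-1$ tips go into the angles on the side with net flow $k-1$. This is allowed because each angle at a subdivision vertex touches both of its blocks. The result is a valid placement of the subdivision.

By Theorem 9, an optimal subdivision has $O(n)$ vertices. Theorem 4 draws it within the time bound. ∎

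### 7.2 Extension to Upward Drawings

An upward drawing uses no south port, so here we assume that $G$ is bimodal. A ***marking*** selects one angle at each source and each sink. Write $\lambda(a)=1$ for marked angles and $\lambda(a)=0$ for all others. Given a marking, the outgoing edges of a vertex are ordered ***from left to right***: go clockwise, starting after a mixed or marked angle.

Let $\ell(e)$ and $r(e)$ be the angles at the head of $e$ on its left and right, as seen when traveling along $e$. Call $e$ ***leftmost at its head*** if $\ell(e)$ is mixed or marked, and ***rightmost at its head*** if $r(e)$ is. Each non-source has exactly one leftmost and one rightmost incoming edge, which may coincide.

In the next lemma, (U2) is the classical condition of Bertolazzi et al. for upward planarity [BDLM94]. Condition (U1) plays the role of Gronemann's condition for bitonic orderings of $st$-graphs [Gro16].

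**Lemma 11.** *A bimodal plane digraph has an upward planar L-drawing if and only if there are a marking and a choice of one outgoing **top edge** at each non-sink such that:*

- *(U1) every outgoing edge to the left of the top edge is rightmost at its head, and every outgoing edge to its right is leftmost at its head;*
- *(U2) every face $f$ has $s(f)+\varepsilon(f)$ marked angles.*

*Proof.* Fix a marking and top edges satisfying (U1). Let $p(e)=1$ if $e$ is to the left of the top edge at its tail, and let $q(e)=1$ if it is to the right. Otherwise these values are 0. Define the ***standard placement*** as follows.

- Each non-sink puts a *north* tip on its top edge.
- Each source puts a *south* tip in its marked angle.
- Each non-source, with rightmost incoming edge $e$, puts an *east* tip on $e$ if $p(e)=1$, and in $r(e)$ otherwise.
- Each non-source, with leftmost incoming edge $e$, puts a *west* tip on $e$ if $q(e)=1$, and in $\ell(e)$ otherwise.

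By (U1), every edge carries exactly one tip. We claim that this placement is valid if and only if (U2) holds.

Let each edge $e$ give charge $+p(e)$ to the angle on its right at its tail, and charge $-p(e)$ to $r(e)$. Do the same with $q(e)$ on the left. The charges cancel within every face. Let $\delta(a)$ be the total charge of an angle $a$. Let $\kappa(a)$ be $-1$, $0$, or $1$ according as $a$ is an out-switch, an in-switch, or mixed. The following table covers all cases, with $e$ and $e'$ denoting the rightmost and leftmost incoming edges of the vertex.

| Angle $a$ | Charge $\delta(a)$ | Tips in $a$ |
|---|---|---|
| unmarked out-switch | $1$ | $0$ |
| marked out-switch | $0$ | $1$ |
| unmarked in-switch | $0$ | $0$ |
| marked in-switch | $-p(e)-q(e')$ | $2-p(e)-q(e')$ |
| mixed angle $r(e)$ | $-p(e)$ | $1-p(e)$ |
| mixed angle $\ell(e')$ | $-q(e')$ | $1-q(e')$ |

In each case, $a$ contains $2\lambda(a)+\kappa(a)+\delta(a)$ tips. So a face $f$ with $\Lambda$ marked angles contains $2\Lambda-s(f)+m(f)$ tips. This equals $D(f)$ exactly when $\Lambda=s(f)+\varepsilon(f)$, proving the claim.

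Suppose (U1) and (U2) hold, and draw a skeleton of the standard placement. At a source, put all edges in the north arm. At a non-source, let the clockwise list of the incoming block run from the east tip item to the west tip item, and cut it into two arms anywhere in between.

At each vertex, define *up* as the direction of its north arm, or as the direction of its east arm turned $90^\circ$ counterclockwise. These agree when both arms exist, since the clockwise order of the arms is north, east, west. Every other item of an east arm is attached on its right, and every other item of a west arm on its left. In both cases it is attached from below.

Now consider an edge $e=(u,v)$. If $e$ is a top edge, the north arm of $u$ meets an arm of $v$ from below. If $p(e)=1$, the east arm of $v$ meets the north arm of $u$ from the left. If $q(e)=1$, the west arm of $v$ meets it from the right. In all three cases $u$ and $v$ agree on *up*. By connectivity all vertices agree, so after a rotation the construction of Theorem 4 is upward.

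Conversely, take an upward planar L-drawing. Mark the angle containing the downward direction at each source, and the angle containing the upward direction at each sink. Let each top edge be the outgoing edge with the longest vertical segment. An outgoing edge to its left bends left at an interior point of that segment, and so enters its head at the east port. By planarity it has the longest segment at that port, which makes it rightmost at its head. The other side is symmetric, so (U1) holds. The valid placement extracted in the proof of Theorem 4 is exactly the standard placement, because that proof resolves both of its choices in favor of horizontal arms. So (U2) holds by the claim. ∎

Condition (U1) links the markings at different vertices. To handle it, we describe planar circulations by potentials on faces, as in [KNK93]. A related lattice structure was used to impose side conditions on rectangular layouts in [EM09].

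We also use the following result [BCF23]. In a digraph of size $N$ with bounded integer lengths, one can find single-source distances or a negative cycle in $O(N\log^3N\log\log N)$ expected time.

**Theorem 12.** *Given a connected plane digraph, we can construct an upward planar L-drawing or report that none exists in $O(n\log^3 n\log\log n)$ expected time.*

*Proof.* First we find a marking $\lambda_0$ satisfying (U2), and reject if there is none. This is an instance of Theorem 2, with one variable for each angle at a source or sink, a red clause for each source or sink, and a blue clause for each face.

Next we express (U1) by inequalities. Let $\iota(a)=1$ if $a$ is mixed, and $\iota(a)=0$ otherwise. We claim that a marking $\lambda$ admits top edges satisfying (U1) if and only if there are integers $p(e),q(e)\ge0$ such that
$$p(e)\le\lambda(r(e))+\iota(r(e)),\qquad q(e)\le\lambda(\ell(e))+\iota(\ell(e)),\qquad p(e)+q(e)\le1 \tag{7}$$
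for every edge $e$, and
$$p(e)+\lambda(a)+q(e')\ge1 \tag{8}$$
for every out-switch $a$ leading clockwise from $e$ to $e'$.

Given top edges, the values $p$ and $q$ from Lemma 11 satisfy these inequalities. Given a solution, let the top edge be the leftmost outgoing edge with $p=0$, or the rightmost outgoing edge if there is no such edge. All edges to its left have $p=1$. Applying (8) and the last inequality of (7) alternately shows that all edges to its right have $q=1$. The first two inequalities of (7) now give (U1).

Consider the plane graph with a node for each vertex and each face of $G$, and an arc from vertex to face through each angle. Its faces correspond to the edges of $G$. An integer function $\lambda\ge0$ on the angles is a marking satisfying (U2) exactly when it has the same vertex sums and face sums as $\lambda_0$. Equivalently, $\lambda-\lambda_0$ is a circulation in this graph. The integer circulations of a plane graph are exactly the differences of integer potentials on its faces. So we may write
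$$\lambda(a)=\lambda_0(a)+\pi(e')-\pi(e)$$
for each angle $a$ leading clockwise from $e$ to $e'$, where $\pi$ is an unknown integer function on the edges.

Substitute $p=\pi-P$ and $q=Q-\pi$. Let $e^-$ and $e^+$ be the clockwise predecessor and successor of $e$ at its head. Then $r(e)$ leads from $e^-$ to $e$, and $\ell(e)$ leads from $e$ to $e^+$. The conditions $p,q\ge0$, (7), $\lambda\ge0$, and (8) become
$$
\begin{gathered}
P(e)\le\pi(e)\le Q(e)\le P(e)+1,\\
\pi(e^-)-P(e)\le\lambda_0(r(e))+\iota(r(e)),\qquad Q(e)-\pi(e^+)\le\lambda_0(\ell(e))+\iota(\ell(e)),\\
\pi(e)-\pi(e')\le\lambda_0(a)\quad\text{for each angle $a$ from $e$ to $e'$},\\
P(e)-Q(e')\le\lambda_0(a)-1\quad\text{for each out-switch $a$ from $e$ to $e'$}.
\end{gathered}
$$
These are $O(n)$ constraints of the form $z-z'\le c$ with $c\in\{-1,0,1\}$. Represent each by an arc $z'\to z$ of length $c$, and add a source with an arc of length 0 to every unknown. A negative cycle shows that the system is infeasible. Otherwise the distances from the source are an integer solution, and Lemma 11 turns it into a drawing. ∎

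Randomness enters only through the shortest-path computation. Using [HJS25] instead gives a deterministic bound of $n\log^{O(1)}n$.

### 7.3 Extension to Disconnected Digraphs

The embedding of a disconnected digraph specifies an exterior face for each component, and how the components are nested. Every face of a planar L-drawing is a nonempty open region, as its skeleton shows. We can therefore shrink the drawing of each component and insert it into the required face, in general position. So a plane digraph is drawable in any of our models if and only if each of its components is, and the minimum number of bends is the sum over the components. Theorem 6, Corollary 8, and Theorem 9 thus hold without connectivity.

### 7.4 Summary

The following statement collects the answers to Questions 1–4.

**Corollary 13.** *Let $G$ be a plane digraph with $n$ vertices, possibly disconnected and possibly with 2-cycles.*

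1. *We can decide in $O(n\log^3 n)$ time whether $G$ has a planar L-drawing.*
2. *If $G$ is bimodal, it has one.*
3. *If $G$ is 4-modal, it has a planar directed Kandinsky drawing with three bends per edge, and the minimum total number of bends in that model can be computed in $n\log^{O(1)}n$ expected time.*
4. *We can decide in $O(n\log^3 n\log\log n)$ expected time whether $G$ has an upward planar L-drawing.*

Without a prescribed embedding, the first problem is NP-complete [CCC+23]. Its hardness thus comes entirely from the choice of embedding.

## References

[ACCD22] P. Angelini, S. Chaplick, S. Cornelsen, and G. Da Lozzo. Planar L-drawings of bimodal graphs. *Journal of Graph Algorithms and Applications*, 26(3):307–334, 2022.

[ACCD24] P. Angelini, S. Chaplick, S. Cornelsen, and G. Da Lozzo. On upward-planar L-drawings of graphs. *Journal of Graph Algorithms and Applications*, 28(1):275–299, 2024.

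[ADD+18] P. Angelini, G. Da Lozzo, M. Di Bartolomeo, V. Di Donato, M. Patrignani, V. Roselli, and I. G. Tollis. Algorithms and bounds for L-drawings of directed graphs. *International Journal of Foundations of Computer Science*, 29(4), 2018.

[BBR14] T. Bläsius, G. Brückner, and I. Rutter. Complexity of higher-degree orthogonal graph embedding in the Kandinsky model. In *Proceedings of ESA*, 2014. arXiv:1405.2300.

[BCF23] K. Bringmann, A. Cassis, and N. Fischer. Negative-weight single-source shortest paths in near-linear time: Now faster! In *Proceedings of FOCS*, pages 515–538, 2023.

[BDLM94] P. Bertolazzi, G. Di Battista, G. Liotta, and C. Mannino. Upward drawings of triconnected digraphs. *Algorithmica*, 12(6):476–497, 1994.

[BKM+17] G. Borradaile, P. N. Klein, S. Mozes, Y. Nussbaum, and C. Wulff-Nilsen. Multiple-source multiple-sink maximum flow in directed planar graphs in near-linear time. *SIAM Journal on Computing*, 46(4):1280–1303, 2017.

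[CCC+23] S. Chaplick, M. Chimani, S. Cornelsen, G. Da Lozzo, M. Nöllenburg, M. Patrignani, I. G. Tollis, and A. Wolff. Planar L-drawings of directed graphs. *Computing in Geometry and Topology*, 2(1):7:1–7:15, 2023. Preliminary version in *Graph Drawing*, 2017.

[CDHL22] L. Chung, E. D. Demaine, D. Hendrickson, and V. Luo. Flat folding an unassigned single-vertex complex (combinatorially embedded planar graph with specified edge lengths) without flat angles. In *Proceedings of SoCG*, LIPIcs 224, article 29, 2022.

[DETT99] G. Di Battista, P. Eades, R. Tamassia, and I. G. Tollis. *Graph Drawing: Algorithms for the Visualization of Graphs*. Prentice Hall, 1999.

[DGG+22] S. Dong, Y. Gao, G. Goranci, Y. T. Lee, R. Peng, S. Sachdeva, and G. Ye. Nested dissection meets IPMs: Planar min-cost flow in nearly-linear time. In *Proceedings of SODA*, 2022.

[EM09] D. Eppstein and E. Mumford. Orientation-constrained rectangular layouts. In *Proceedings of WADS*, 2009.

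[FK95] U. Fößmeier and M. Kaufmann. Drawing high degree graphs with low bend numbers. In *Graph Drawing*, 1995.

[FO01] H. de Fraysseix and P. Ossona de Mendez. On topological aspects of orientations. *Discrete Mathematics*, 229:57–72, 2001.

[FOR94] H. de Fraysseix, P. Ossona de Mendez, and P. Rosenstiehl. On triangle contact graphs. *Combinatorics, Probability and Computing*, 3:233–246, 1994.

[Gro16] M. Gronemann. Bitonic st-orderings for upward planar graphs. In *Graph Drawing*, pages 222–235, 2016.

[HJS25] B. Haeupler, Y. Jiang, and T. Saranurak. Deterministic negative-weight shortest paths in nearly linear time via path covers. arXiv:2511.08551, 2025.

[KNK93] S. Khuller, J. Naor, and P. Klein. The lattice structure of flow in planar graphs. *SIAM Journal on Discrete Mathematics*, 6(3):477–490, 1993.

[KUV13] S. Kobourov, T. Ueckerdt, and K. Verbeek. Combinatorial and geometric properties of planar Laman graphs. In *Proceedings of SODA*, 2013.

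[Tam87] R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM Journal on Computing*, 16(3):421–444, 1987.
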